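\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\ga}{\gamma}
\newcommand{\ls}{\lesssim}

\title{Uniform estimates for the NV equation and its high-energy limit to the KP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rescaled Novikov--Veselov equation converges to KPII as the energy tends to $-\infty$, and to KPI as it tends to $+\infty$. These limits were known only formally. For negative energy, convergence holds for all real $L^2$ data on every bounded time interval. It also holds for large data in the critical space $\dot H^{-1/2,0}$, uniformly up to $t=\infty$ whenever the KPII solution scatters. The proof rests on a critical bilinear estimate that is uniform in the energy. For positive energy, convergence holds in $H^s$, $s>2$, throughout the lifespan of the KPI solution.
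\end{abstract}

\section{Introduction. Main results}

Our subject is the behavior, as $|E|\to\infty$, of real solutions $v(t,x,y)$ of the Novikov--Veselov (NV) equation
\begin{equation}\label{NV}
\begin{aligned}
\partial_tv&=8(\partial_z^3+\partial_{\bar z}^3)v+2\partial_z(vw)+2\partial_{\bar z}(v\bar w)-2E(\partial_zw+\partial_{\bar z}\bar w),\\
\partial_{\bar z}w&=-3\partial_zv,\qquad z=x+iy .
\end{aligned}
\end{equation}
This is the integrable flow attached to the planar Schr\"odinger operator $-\Delta+v$ at the energy $E$ \cite{Ma,NV}. The other classical integrable extensions of KdV to the plane are the Kadomtsev--Petviashvili equations
\begin{equation}\label{KP}
\partial_tu+\partial_x^3u-6u\partial_xu\mp3\partial_x^{-1}\partial_y^2u=0 ,
\end{equation}
with the upper sign for KPI and the lower sign for KPII.

To compare the two, set
\begin{equation}\label{scal}
v(t,x,y)=u(-2t,\;x+6Et,\;\de y),\qquad \de=\tfrac12|E|^{-1/2}.
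\end{equation}
For a frequency $p=(\xi,\eta)$ write $\zeta=\xi+i\de\eta=\rho e^{i\te}$. In Appendix \ref{app} we check that \eqref{NV} becomes
\begin{equation}\label{NVd}
\partial_t\hat u(p)=i\omega_\de(p)\hat u(p)+3i\int_{p_1+p_2=p}m_\de\,\hat u(p_1)\hat u(p_2)\,dp_1,
\end{equation}
where, with $\pm$ the sign of $E$,
\[
\omega_\de=\xi^3-3\de^2\xi\eta^2\pm\frac{3\xi\eta^2}{\xi^2+\de^2\eta^2},\qquad
m_\de=\rho\cos(\te_1-\te_2)\cos(\te+\te_1+\te_2).
\]
For $\de=0$ we have $m_0=\xi$, and \eqref{NVd} is \eqref{KP}. Formally, then, NV tends to KPI as $E\to+\infty$ and to KPII as $E\to-\infty$; see \cite{Gr} and \cite[Appendix B]{KM}.

\medskip
Kazeykina and Mu\~noz \cite{KM,KM2} raised the problem of proving these limits, and observed that it calls for a Cauchy theory with explicit dependence on $E$. They established local well-posedness in $H^s$, $s>\frac12$, for both signs of $E$. Their decomposition puts all frequencies of size $\ls|E|^{1/2}$ in one block, whereas the KP limit takes place far inside that block. At $E=0$ there is the local theory of Angelopoulos \cite{A} and of Adams and Gr\"unrock \cite{AG}, and the global theory of Nachman, Perry and Tataru \cite{NPT} for nonnegative Schr\"odinger operators. See also the recent local theory of Chapouto, Correia and Ramos \cite{CCR}. To our knowledge neither KP limit has been proved, at any regularity.

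For KPII, Bourgain \cite{B} proved that real data in $H^s(\R^2)$, $s\ge0$, give global solutions in $C(\R;H^s)$, which conserve the $L^2$ norm and depend continuously on the data. Hadac, Herr and Koch \cite{HHK} reached the scale-invariant space $\dot H^{-1/2,0}$, with local solutions for large data and scattering for small data. Chen \cite{Ch} has recently shown that solutions with large localized data are asymptotically linear. Our first theorem says that all the solutions of \cite{B}, and all the $\dot H^{-1/2,0}$ solutions of \cite{HHK}, are limits of NV solutions.

Let $U_\de(t)$ be the multiplier $e^{it\omega_\de}$, and put $\|u\|_{\dot H^{-1/2}_\de}=\|\rho^{-1/2}\hat u\|_{L^2}$. For $\de=0$ this is the norm of $\dot H^{-1/2,0}$. For $\de>0$ it is a constant multiple of $|E|^{-1/4}\|v\|_{\dot H^{-1/2}(\R^2)}$.

\begin{thm}[KPII limit]\label{T1}
Let $E<0$, and let $u_\de$ and $u$ solve \eqref{NVd} and KPII with the same real datum $u_0$.
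\begin{enumerate}
\item[(i)] Let $u_0\in L^2(\R^2)$ and $T>0$. Then $u_\de$ exists on $[-T,T]$ for all small $\de$, and $u_\de\to u$ in $C([-T,T];L^2)$ as $\de\to0$.
\item[(ii)] Let $u_0\in\dot H^{-1/2,0}$ be of any size. Let $I=[0,T]$ be an interval on which $u$ exists. If $u$ exists for all $t\ge0$ and $U_0(-t)u(t)$ converges in $\dot H^{-1/2,0}$ as $t\to\infty$, we also allow $I=[0,\infty)$. Then $u_\de$ exists on $I$ for all small $\de$, and
\begin{equation}\label{unif}
\lim_{\de\to0}\ \sup_{t\in I}\|U_\de(-t)u_\de(t)-U_0(-t)u(t)\|_{\dot H^{-1/2}_\de}=0 .
\end{equation}
When $I=[0,\infty)$, $u_\de$ scatters too, and its asymptotic state converges to that of $u$ in the same norm.
\end{enumerate}
\end{thm}

The scattering hypothesis in (ii) holds for all small data, and for an open set of data of arbitrarily large norm (Remark \ref{large}). We do not prove it for all data. The linear flows have to be removed in \eqref{unif}, because $U_\de(t)$ and $U_0(t)$ drift apart over long times. Negative times follow from the symmetry $(t,x,y)\mapsto(-t,-x,-y)$.

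Behind Theorem \ref{T1} is a Cauchy theory for NV that does not degenerate in the scaling \eqref{scal}.

\begin{thm}\label{T2}
There is an absolute constant $c>0$ such that the following holds for \eqref{NV} at every $E<0$.
\begin{enumerate}
\item[(i)] The equation is locally well-posed in $L^2(\R^2)$, with lifespan at least $c|E|^{3/2}\|v_0\|_{L^2}^{-6}$.
\item[(ii)] It is locally well-posed in $\dot H^{-1/2}(\R^2)$. If $\|v_0\|_{\dot H^{-1/2}}\le c|E|^{1/4}$, the solution is global and scatters.
\end{enumerate}
\end{thm}

The uniqueness classes are described in Section \ref{S5}. For positive energy we prove the following.

\begin{thm}[KPI limit]\label{T3}
Let $s>2$, and let $u\in C([0,T];H^s(\R^2))$ be a real solution of KPI. For all small $\de$, the solution $u_\de$ of \eqref{NVd} with $E>0$ and $u_\de(0)=u(0)$ exists on $[0,T]$, and $u_\de\to u$ in $C([0,T];H^s)$. The same holds for KPII and $E<0$.
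\end{thm}

We now outline the proofs. If $p_1+p_2+p_3=0$, the numbers $\zeta_1,\zeta_2,\zeta_3$ are the sides of a triangle. Let $R$ be its circumradius and $\Sigma=\te_1+\te_2+\te_3$. The resonance function factors as
\begin{equation}\label{res}
\Omega:=\omega_\de(p_1)+\omega_\de(p_2)+\omega_\de(p_3)=3\rho_1\rho_2\rho_3\Big(1-\frac E{R^2}\Big)\cos\Sigma
\end{equation}
(see Appendix \ref{app}). For $E<0$ it vanishes only through $\cos\Sigma$, which is also a factor of $m_\de$. At $E=0$ this cancellation was found in \cite{AG}. As $E\to-\infty$, \eqref{res} turns into the identity for KPII used in \cite{B}.

The main obstacle is that the dispersion degenerates at low frequencies near the directions $\cos3\te=0$. We measure the loss exactly, using the complex change of variables of \cite{K,KM}. It turns out to be offset by the smallness of $\cos\Sigma$ and by the gain from $|E|/R^2$. The treatment of modulations follows \cite{HHK}. We take the quadratic variation in time separately at each frequency, as Herr, Tataru and Tzvetkov \cite{HTT} do on the torus. This places all the equations \eqref{NVd}, including $\de=0$, in one Banach space. Uniform bilinear estimates were used for the KdV limit of the FPU system by Hong, Kwak and Yang \cite{HKY}.

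For $E>0$ the middle factor in \eqref{res} vanishes when $R=\sqrt E$, and the estimates of Proposition \ref{bil} cannot hold uniformly in $E$. If they did, our argument would give KPI a smooth flow on $L^2$, contrary to the theorem of Molinet, Saut and Tzvetkov \cite{MST}. Theorem \ref{T3} is therefore proved by the classical energy method, as are other KPI limits \cite{CR}. We do not treat rough data in that case.

\medskip
\noindent{\bf Notation.} We write $u=\int e^{i(x\xi+y\eta)}\hat u\,dp$. The \emph{profile} of $u$ is $f=e^{-it\omega_\de}\hat u$. Constants in $\ls$ and $\sim$ are absolute unless a dependence is indicated. We fix an even $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$, and put $\varphi(r)=\chi(r)-\chi(2r)$. Sums over $n,N,\beta,\ga$ run over powers of $2$, and $f_N=1_{N\le\rho<2N}f$.

\section{Smoothing estimates for negative energies}\label{S2}

In Sections \ref{S2}--\ref{S4} we take $E=-1$ and use $\zeta=\rho e^{i\te}\in\mathbb C$ as the frequency variable, with Lebesgue measure $d\zeta$. Up to a linear function, which only produces a translation, the symbol is
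\[
\omega(\zeta)=(\rho^3+3\rho)\cos3\te .
\]
For $N>0$ and $0\le\kappa\le1$ let $D_{N,\kappa}=\{N\le\rho<2N,\ |\cos3\te|\ge\kappa\}$. Let $a_{N,\kappa}=\chi(\rho/2N)-\chi(2\rho/N)$ if $\kappa\le N$. If $\kappa>N$, multiply this function by $1-\chi(2\kappa^{-1}\cos3\te)$. In both cases $a_{N,\kappa}\geq0$ and $a_{N,\kappa}=1$ on $D_{N,\kappa}$.

\begin{lem}[Dispersion estimate]\label{disp}
For all $t\ne0$ and $z\in\mathbb C$,
\[
\Big|\int a_{N,\kappa}(\zeta)\,e^{i(t\omega(\zeta)+\re\bar z\zeta)}\,d\zeta\Big|\ls\frac1{(N+\kappa)|t|}.
\]
\end{lem}

The Hessian determinant of $\omega$ is $-36(\rho^2+4\cos^23\te)$, so this is the rate that stationary phase predicts.

\begin{cor}\label{L4}
If $\phi\in L^2$ is supported in $D_{N,\kappa}$, then
\[
\|\mathcal F^{-1}(e^{it\omega}\phi)\|_{L^4(\R^3)}\ls(N+\kappa)^{-1/4}\|\phi\|_{L^2}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{disp} and interpolation, the multiplier $a_{N,\kappa}e^{it\omega}$ maps $L^{4/3}$ to $L^4$ with norm $\ls((N+\kappa)|t|)^{-1/2}$. Apply the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality in $t$.
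\end{proof}

\section{Proof of Lemma \ref{disp}}

\subsection{Reduction to a holomorphic phase}
Put $\nu=\min(N,1)$ and $K=N+\kappa$. Write $\zeta=\la-1/\bar\la$ with $\la=e^\mu$, $\mu=r+i\te$, $r>0$. Then $\rho=2\sinh r$ and $d\zeta=2\sinh2r\,dr\,d\te$. The phase is $t\re S(\mu)$, where
\[
S=\la^3-\la^{-3}+\bar q\la-q\la^{-1},\qquad q=z/t .
\]
The integral is thus $\nu\langle N\rangle^2\int b\,e^{it\re S}dr\,d\te$. Here $b$ is supported in a set of area $\ls1$, and its derivatives of order $k\le2$ are $O(\nu^{-k})$. It suffices to show that
\begin{equation}\label{goal}
\Big|\int b\,e^{it\re S}dr\,d\te\Big|\ls\ve^2,\qquad \ve^2:=\frac1{|t|K\nu\langle N\rangle^2}.
\end{equation}
We may assume $\ve\le\frac14$.

\subsection{The stationary points}
Let $X_1,X_2,X_3$ be the roots of $X^3+\frac13\bar qX^2+\frac13qX+1$. Then
\[
S'(\mu)=3\la^3\prod_j(1-X_j\la^{-2}).
\]
The roots have product $-1$ and are permuted by $X\mapsto1/\bar X$, so at most one of them lies outside the closed unit disc. Put $d_j=|1-X_j\la^{-2}|$ and $d=\min(1,d_1,d_2,d_3)$.

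Fix a point in the support of $b$ and order the roots so that $d_1\le d_2\le d_3$. A root in the closed disc has $d_j\ge1-e^{-2r}\gtrsim\nu$. Hence $d_2\gtrsim\max(d,\nu)$. Next, $\prod_jX_j\la^{-2}=-\la^{-6}$ gives $|1+\la^{-6}|\le7d_3$ when $d_3\le1$, and this is trivial when $d_3>1$. Finally,
\[
|\la^3+\la^{-3}|=2(\sinh^23r+\cos^23\te)^{1/2}\gtrsim K\langle N\rangle^2 .
\]
Together these give
\begin{equation}\label{Sp}
|S'|\gtrsim K\langle N\rangle^2\,d\max(d,\nu).
\end{equation}
Logarithmic differentiation of the product also gives $|\partial_\mu^k(1/S')|\ls d^{-k}/|S'|$ for $k\le2$.

\subsection{Integration by parts}
For $0<h\le1$, the part of the support of $b$ where $d\le h$ has area $\ls h^2$. Let $\psi=\prod_j(1-\chi(d_j/\ve))$. The contribution of $1-\psi$ to \eqref{goal} is $O(\ve^2)$. In the rest we integrate by parts twice, using
\[
e^{it\re S}=\frac2{itS'}\,\partial_\mu e^{it\re S}.
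\]
Each derivative costs at most a constant times $\min(d,\nu)^{-1}$. By \eqref{Sp}, each integration by parts therefore gains
\[
\big(|t||S'|\min(d,\nu)\big)^{-1}\ls\ve^2d^{-2}.
\]
Since $\int_{\operatorname{supp}b\,\cap\{d\ge\ve\}}\ve^4d^{-4}\ls\ve^2$, \eqref{goal} follows.\qed

\section{Bilinear estimates}\label{S4}

\subsection{Function spaces}
For a scalar function $F$ on an interval $I$, let
\[
\|F\|_V^2=\sup|F|^2+\sup_{t_0<\dots<t_k}\sum_j|F(t_j)-F(t_{j-1})|^2 .
\]
The space $V$ is an algebra. Let $Y(I)$ be the Banach space of measurable functions $f(t,\zeta)$, right-continuous in $t$ for a.e.\ $\zeta$, such that
\[
\|f\|_Y^2=\int\|f(\cdot,\zeta)\|_V^2\,d\zeta<\infty .
\]
We regard $L^2$ as the subspace of time-independent functions. We need five properties.

\smallskip
(Y1) Multiplication by a bounded function of $\zeta$, or by $1_{[a,b)}(t)$, is bounded on $Y$. The quantity $\|f\|_Y^2$ is additive over disjoint frequency sets. Functions with compact frequency support avoiding a given line are dense. Also $\|\int_{t_0}^tF\|_Y\ls\|F\|_{L^1_tL^2}$.

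\smallskip
(Y2) Summing along arithmetic progressions gives $\|F(\cdot+h)-F\|_{L^2(\R)}^2\le|h|\|F\|_V^2$. Let $Q_{<M}$ be the multiplier $\chi(\tau/M)$ in the time variable, and $Q_{\ge M}=1-Q_{<M}$. Both are bounded on $Y(\R)$, and it follows that
\begin{equation}\label{mod}
\|Q_{\ge M}f\|_{L^2_{t,\zeta}}\ls M^{-1/2}\|f\|_Y .
\end{equation}
If $F$ is supported in an interval of length $T$, the choice $h=\pi/\Omega$ gives
\begin{equation}\label{osc}
\Big|\int e^{it\Omega}F\,dt\Big|\le\frac12\int|F(t+h)-F(t)|\,dt\ls(T/|\Omega|)^{1/2}\|F\|_V .
\end{equation}

(Y3) If $F$ is bounded with bounded frequency support, then $\|\int_{t_0}^tF\|_{Y(I)}\ls\sup|\iint Fh|$. The supremum is over $h$ in the unit ball of $Y(\R)$ with compact time support in $I$. To see this, fix a finite grid of times. For each $\zeta$ choose the subpartition that maximizes the sum of the squared increments of $\int F$, and let $h$ equal the conjugate increment on each of its intervals. Then $\|h(\cdot,\zeta)\|_V^2$ is bounded by a constant times that sum, which equals $\int Fh\,dt$. Now refine the grid.

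\smallskip
(Y4) The quadratic variation is superadditive over intervals. Hence it tends to zero on $[a,a+\tau]$ as $\tau\to0$, and on $[T,\infty)$ as $T\to\infty$. By dominated convergence, $\|f-f(a)\|_{Y([a,a+\tau])}\to0$. Likewise $f(t)$ has a limit $f(\infty)$ in $L^2$, and $\|f-f(\infty)\|_{Y([T,\infty))}\to0$.

\smallskip
(Y5) If $\|f\|_{Y(\R)}\le1$, then $f$ has bounded quadratic variation as an $L^2$-valued function. By \cite[Proposition 2.5]{HHK}, $f=\sum_{j\ge0}f^{(j)}$, where $f^{(j)}$ is a step function in time with $\ls4^j$ steps, $\|f^{(j)}\|_{L^\infty_tL^2}\ls2^{-j}$, and frequency support contained in that of $f$.

\medskip
For a symbol $\sigma(\te_1,\te_2,\te_3)$ define, with $\zeta_2=-\zeta_1-\zeta_3$,
\[
\T(f,g)(t,\zeta_3)=\int\sigma\,e^{it(\omega(\zeta_1)+\omega(\zeta_2))}f(t,\zeta_1)g(t,\zeta_2)\,d\zeta_1 .
\]

\begin{lem}\label{trans}
Suppose the Fourier coefficients of $\sigma$ have $\ell^1$ norm $\ls1$. For $f,g\in Y(\R)$ supported in $D_{N_1,\kappa}$ and $D_{N_2,\kappa}$,
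\[
\|\T(f,g)\|_{L^2}\ls C_4\|f\|_Y\|g\|_Y,\qquad C_4=(N_1+\kappa)^{-1/4}(N_2+\kappa)^{-1/4}.
\]
If this holds with a constant $C_2$ for all time-independent $f,g$ with these supports, then it holds on $Y$ with the constant $C_2^{8/9}C_4^{1/9}$.
\end{lem}

\begin{proof}
Normalize $f,g$ and use (Y5). Each Fourier mode of $\sigma$ is a product of unimodular multipliers. So Corollary \ref{L4}, applied on each step, and H\"older's inequality give $\|\T(f^{(j)},g^{(k)})\|_{L^2}\ls C_42^{-(j+k)/2}$. Under the second hypothesis, adding the squared norms over pairs of steps gives $\|\T(f^{(j)},g^{(k)})\|_{L^2}\ls C_2$. Sum the first bound, or the geometric mean of the two with weights $\frac19,\frac89$.
\end{proof}

\subsection{The trilinear form}
By \eqref{res} and the law of sines, for $\zeta_1+\zeta_2+\zeta_3=0$,
\begin{equation}\label{res1}
\Omega=3\rho_1\rho_2\rho_3(1+R^{-2})\cos\Sigma,\qquad
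\frac1{2R}=\frac{|\sin(\te_j-\te_k)|}{\rho_l},\quad\{j,k,l\}=\{1,2,3\}.
\end{equation}
Let $f_1,f_2,f_3\in Y(\R)$ have bounded frequency supports, and let one of them have compact time support. Consider the symmetric form
\[
\Lambda(f_1,f_2,f_3)=\int_\R\int_{\zeta_1+\zeta_2+\zeta_3=0}\cos\Sigma\ e^{it\Omega}\prod_j\rho_j^{1/2}f_j(t,\zeta_j)\,d\zeta_1d\zeta_2\,dt .
\]

\begin{prop}\label{tri}
\begin{enumerate}
\item[(a)] $\sum_{N_1,N_2,N_3}|\Lambda(f_{1,N_1},f_{2,N_2},f_{3,N_3})|\ls\prod_j\|f_j\|_Y$.
\item[(b)] If $f_1$ is independent of $t$ and $N_1\le N_2,N_3$, the corresponding term of this sum is $\ls(N_1/N_3)^{5/12}\prod_j\|f_{j,N_j}\|_Y$.
\item[(c)] Suppose that all $f_j$ are supported in $\rho\le N_*$, and that $|\sin(\te_j-\te_k)|\ge\beta_*$ on the supports for some pair $j,k$. Then (a) holds with the extra factor $(N_*/\beta_*)^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry let $n:=N_1\le N_2\le N_3=:N$, so that $N_2\sim N$. Put $\nu=\min(N,1)$. We write $f_2,f_3$ for $f_{2,N_2},f_{3,N_3}$. By (Y1) we may replace $\rho_j^{1/2}$ by $N_j^{1/2}$.

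\smallskip
\noindent\emph{Angular decomposition.} Write $\cos\Sigma=\sum_{\ga\le1}\sum_{\nu\le\beta\le1}\ga\,\sigma_{\ga\beta}$, where
\[
\sigma_{\ga\beta}=\frac{\cos\Sigma}\ga\,\varphi\Big(\frac{\cos\Sigma}\ga\Big)\,\varphi\Big(\frac{\sin(\te_1-\te_2)}\beta\Big),
\]
with $\chi$ in place of the last $\varphi$ when $\beta=\nu$. A periodic function $F$ supported in a set of measure $\ls h$, with $|F|+h|F'|\ls1$, has Fourier coefficients of $\ell^1$ norm $\ls\|F\|_2+\|F\|_2^{1/2}\|F'\|_2^{1/2}\ls1$. So Lemma \ref{trans} applies to $\sigma_{\ga\beta}$. Note that $\sigma_{\ga\beta}$ does not depend on $n$.

On the support of $\sigma_{\ga\beta}$, \eqref{res1} shows that all $|\sin(\te_j-\te_k)|$ are $\ls\beta$, that $\nu+|\sin(\te_1-\te_j)|\sim\beta$ for $j=2,3$, and that
\begin{equation}\label{Asize}
A:=3\rho_1\rho_2\rho_3(1+R^{-2})\sim nN^2(\beta/\nu)^2 .
\end{equation}
Since $\Sigma-3\te_j=\sum_k(\te_k-\te_j)$, we also have $|\cos3\te_j|=|\cos\Sigma|+O(\beta)$.

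Fix a large constant $C_0$. If $\ga\ge C_0\beta$, we may therefore replace each $f_j$ by its restriction $f_j^\ga$ to $\ga/4\le|\cos3\te|\le4\ga$; in this case put $\kappa=\ga/4$. If $\ga<C_0\beta$, put $f_j^\ga=f_j$ and $\kappa=0$. Set
\[
\Gamma_{\ga\beta}=\min(1,\ga/\beta)^{1/2}(\nu/\beta)^{1/2}.
\]
Using Cauchy--Schwarz for $\ga\ge C_0\beta$ and a geometric series for the other $\ga$, we get
\begin{equation}\label{sum}
\sum_\ga\Gamma_{\ga\beta}\|f_2^\ga\|_Y\|f_3^\ga\|_Y\ls(\nu/\beta)^{1/2}\|f_2\|_Y\|f_3\|_Y .
\end{equation}
In both cases, since $\nu\le N$ and $\nu\le\beta$,
\begin{equation}\label{gain}
\ga^{1/2}(\nu/\beta)(N+\kappa)^{-1/2}\ls\Gamma_{\ga\beta}.
\end{equation}

\noindent\emph{Modulation decomposition.} Let $M=c\ga nN^2(\beta/\nu)^2$, with $c$ so small that $|\Omega|>6M$ on the support. The piece of $\Lambda$ with symbol $\ga\sigma_{\ga\beta}$ vanishes if $Q_{<M}$ is applied to all three arguments. It is thus the sum of its values on
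\[
(Q_{\ge M}f_{1,n},f_2,f_3),\quad(Q_{<M}f_{1,n},Q_{\ge M}f_2,f_3),\quad(Q_{<M}f_{1,n},Q_{<M}f_2,Q_{\ge M}f_3).
\]
In each term we put the factor carrying $Q_{\ge M}$ in $L^2$ and use \eqref{mod}. This leaves the $L^2$ norm of $\T$ on the other two factors, multiplied by
\[
\ga\,n^{1/2}N\,M^{-1/2}\sim\ga^{1/2}\nu/\beta .
\]

\noindent\emph{High modulation on the low frequency.} The function $\T(f_2^\ga,f_3^\ga)$ does not depend on $n$, and only its part in $n\le\rho<2n$ is involved. By Cauchy--Schwarz in $n$, Lemma \ref{trans} and \eqref{gain}, the absolute values of the first terms add up, over $n$, to at most
\begin{equation}\label{first}
C\ga^{1/2}(\nu/\beta)\|f_1\|_Y\|\T(f_2^\ga,f_3^\ga)\|_{L^2}\ls\Gamma_{\ga\beta}\|f_1\|_Y\|f_2^\ga\|_Y\|f_3^\ga\|_Y .
\end{equation}

\noindent\emph{High modulation on a high frequency.} We claim that the second and third terms are
\begin{equation}\label{second}
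\ls\Gamma_{\ga\beta}(n/N)^{5/12}\|f_{1,n}\|_Y\|f_2^\ga\|_Y\|f_3^\ga\|_Y .
\end{equation}
The support properties are symmetric in the indices $2$ and $3$, so it is enough to treat the third term. For the pair $(f_{1,n},f_2)$, \eqref{gain} gives
\begin{equation}\label{C4}
\ga^{1/2}(\nu/\beta)\,C_4\ls\Gamma_{\ga\beta}(N/n)^{1/4}.
\end{equation}
This proves the claim if $n\sim N$. Assume now that $n/N$ is small.

By Plancherel in $t$ and Cauchy--Schwarz, we may take for $C_2^2$ a bound, uniform in $\zeta_3$, on the density of the image of $d\zeta_1$ under $\zeta_1\mapsto\Omega$. Here $\zeta_1$ is restricted to the supports above. For fixed $\zeta_3$,
\[
\Omega=A\cos\Sigma,\qquad A=3\rho_1\rho_3\,\frac{\rho_2^2+4\sin^2(\te_1-\te_3)}{\rho_2},
\]
and
\[
\rho_1\partial_{\rho_1}\log\zeta_2=-\frac{\rho_1}{\rho_2}e^{i(\te_1-\te_2)},\qquad
\partial_{\te_1}\log\zeta_2=-i\frac{\zeta_1}{\zeta_2}.
\]
It follows that
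\begin{align*}
\rho_1\partial_{\rho_1}\Omega&=A\big[(1+O(n/N))\cos\Sigma+O(\beta n/N)\big],\\
\partial_{\te_1}\Omega&=A\big[O(\ga/\beta)-(1+O(n/N))\sin\Sigma\big].
\end{align*}
On each ray and each circle, $\Omega$ is a rational function of bounded degree. So each value is taken at a bounded number of noncritical points.

Fix a small constant $c_1$. If $\ga\le c_1\beta$, then $|\partial_{\te_1}\Omega|\gtrsim A$, and the density is $\ls n^2/A$. If $\ga>c_1\beta$ and $n/N$ is small enough, then $|\partial_{\rho_1}\Omega|\gtrsim\ga A/n$. As $\te_1$ ranges over a set of measure $\ls\beta$, the density is then $\ls n^2\beta/(\ga A)$. By \eqref{Asize},
\[
C_2^2\ls\frac{n\nu^2}{N^2\beta^2}\min(1,\beta/\ga),\qquad\text{so}\qquad
\ga^{1/2}(\nu/\beta)\,C_2\ls\Gamma_{\ga\beta}(n/N)^{1/2}.
\]
Lemma \ref{trans} and \eqref{C4} now give \eqref{second}, because $\frac12\cdot\frac89-\frac14\cdot\frac19=\frac5{12}$.

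\smallskip
\noindent\emph{Summation.} Sum \eqref{second} over $n$ and add \eqref{first}. Sum over $\ga$ by \eqref{sum}, then over $\beta\ge\nu$, and finally over $N_2\sim N_3$ by Cauchy--Schwarz. This proves (a). In case (b), $Q_{\ge M}f_{1,n}=0$, so only \eqref{second} occurs. In case (c), only $\beta\gtrsim\beta_*$ occurs, and $\nu\le N_*$.
\end{proof}

\subsection{The Duhamel term}
Let $m=\rho\cos(\te_1-\te_2)\cos(\te+\te_1+\te_2)$. For an interval $I$ and $t_0\in I$ define the symmetric bilinear operator
\[
\N(f,g)(t,\zeta)=3i\int_{t_0}^t\int_{\zeta_1+\zeta_2=\zeta}m\,e^{it'(\omega(\zeta_1)+\omega(\zeta_2)-\omega(\zeta))}f(t',\zeta_1)g(t',\zeta_2)\,d\zeta_1dt' .
\]
When the integral does not converge absolutely, $\N(f,g)$ is the limit of its values on frequency truncations. Put
\[
\|f\|_X=\|\rho^{-1/2}f\|_{Y(I)},\qquad \|f\|_Z=\|(\rho^{-1}+T^{1/3})^{1/2}f\|_{Y(I)},
\]
the second norm being defined when $T=|I|$ is finite.

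\begin{prop}\label{bil}
On every interval, $\|\N(f,g)\|_X\ls\|f\|_X\|g\|_X$. If $|I|=T<\infty$, if $\phi,\psi\in L^2$ are independent of time, and if $W$ is either $X$ or $Z$, then
\begin{equation}\label{bil2}
\|\N(\phi+f,\psi+g)\|_W\ls\big(T^{1/6}\|\phi\|_2+\|f\|_W\big)\big(T^{1/6}\|\psi\|_2+\|g\|_W\big).
\end{equation}
\end{prop}

\begin{proof}
By density we may assume bounded frequency supports. With $\zeta_3=-\zeta$ we have
\[
m=-\rho_3(\cos\te_1\cos\te_2+\sin\te_1\sin\te_2)\cos\Sigma .
\]
So (Y3) reduces the first estimate to Proposition \ref{tri}(a). That proposition bounds a sum of absolute values, and $1+T^{1/3}\rho_3\le(1+T^{1/3}\rho_1)(1+T^{1/3}\rho_2)$. Hence it also gives $\|\N(f,g)\|_Z\ls\|f\|_Z\|g\|_Z$.

Let $n_0=T^{-1/3}$. The part of $\phi$ in $\rho>n_0$ has $W$ norm $\ls T^{1/6}\|\phi\|_2$ and can be absorbed in $f$. We may thus assume that $\phi$ and $\psi$ are supported in $\rho\le n_0$.

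\smallskip
\noindent\emph{Two free waves.} We use (Y3) and apply \eqref{osc} at each frequency. By \eqref{res1}, the resulting kernel $k=\rho_3^{-1/2}|m|(T/|\Omega|)^{1/2}$ satisfies
\[
k^2\ls\frac{T\rho_2}{\rho_1\,(\rho_2^2+4\sin^2(\te_1-\te_3))}.
\]
By symmetry we may restrict to $\rho_1\le\rho_2$, where $\rho_2\sim\max(\rho_1,\rho_3)$. Since $\int_0^{2\pi}r(r^2+\sin^2\te)^{-1}d\te\ls1$, we get $\sup_{\zeta_3}\int k^2d\zeta_1\ls Tn_0=T^{2/3}$. By Cauchy--Schwarz,
\[
\|\N(\phi,\psi)\|_X\ls T^{1/3}\|\phi\|_2\|\psi\|_2 .
\]
The norms of $X$ and $Z$ are equivalent on $\rho\ls n_0$, so the same holds in $Z$.

\smallskip
\noindent\emph{One free wave.} Suppose that $\phi$ is supported in $\rho\ls n$ and $g$ in $\rho\ls N$. The same argument applies with the kernel $\rho_2^{1/2}k$, for which
\[
\int\rho_2k^2d\zeta_1\ls Tn\int_0^{2\pi}\frac{N^2\,d\te}{N^2+\sin^2\te}\ls TnN .
\]
Therefore
\begin{equation}\label{elem}
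\|\N(\phi,g)\|_X\ls(TnN)^{1/2}\|\phi\|_2\|g\|_X .
\end{equation}
With $n\sim N\sim n_0$, this handles the part of $g$ in $\rho\ls n_0$.

Let now $N\gg n_0\ge n$. The test function in (Y3) is supported in $I$, so $\phi$ need not be cut off in time, and Proposition \ref{tri}(b) gives
\[
\|\N(\phi_n,g_N)\|_X\ls n^{-1/2}(n/N)^{5/12}\|\phi\|_2\|g_N\|_X .
\]
The geometric mean of this bound and \eqref{elem}, with weights $\frac34$ and $\frac14$, is
\[
T^{1/6}(n/n_0)^{1/16}(N/n_0)^{-3/16}\|\phi\|_2\|g_N\|_X .
\]
This is summable in $n$ and $N$. The output has frequency $\rho\sim N$, so the estimate holds in $Z$ as well.
\end{proof}

\section{Well-posedness uniformly in the energy}\label{S5}

We return to the variables $(t,p)$, with $E<0$ and $\de\ge0$. Define $\N_\de$, $\Lambda_\de$, $X$ and $Z$ by the formulas above, using $\omega_\de$, $\rho=|\xi+i\de\eta|$ and the measure $dp$. The space $Y$ does not depend on $\de$. In terms of the profile, \eqref{NVd} reads
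\begin{equation}\label{int}
f=f(t_0)+\N_\de(f,f).
\end{equation}
We consider solutions $f$ that are continuous in $t$ for a.e.\ $p$. We call $f$ an \emph{$L^2$ solution} if $f(t_0)\in L^2$ and $f-f(t_0)\in Z$ on compact intervals. In that case the integral defining $\N_\de$ converges absolutely. We call $f$ a \emph{critical solution} if $f\in X$ on compact intervals.

Let $\varpi_\de$ be the weight that defines $W\in\{X,Z\}$. For $\phi,\psi\in L^2$ and $f,g\in Y$ put
\[
B_\de(\phi,f;\psi,g)=\varpi_\de\,\N_\de(\phi+\varpi_\de^{-1}f,\ \psi+\varpi_\de^{-1}g).
\]

\begin{lem}\label{conv}
Proposition \ref{bil} holds for $\N_\de$, uniformly in $\de\ge0$. On a bounded interval, $B_\de(\phi,f;\psi,g)\to B_0(\phi,f;\psi,g)$ in $Y$ as $\de\to0$, for all arguments.
\end{lem}

\begin{proof}
Let $\de>0$ and $a=|E|^{1/2}=1/(2\de)$. The substitution
\begin{equation}\label{sub}
t'=a^3t,\qquad\zeta'=\zeta/a,\qquad f'=2af
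\end{equation}
has $dp=2a^3d\zeta'$ and turns $\N_\de$ into $\N$. It multiplies each of $\|f\|_X$, $\|f\|_Z$ and $T^{1/6}\|\phi\|_2$ by $\sqrt2$. This gives the estimates for $\de>0$.

Suppose next that the four arguments have compact frequency support in $\{\xi\ne0\}$. For $\de\le1$ the symbol in $\partial_tB_\de$ is then uniformly bounded, because $|m_\de|\le\rho$. It converges almost everywhere as $\de\to0$. By dominated convergence, $\partial_tB_\de\to\partial_tB_0$ in $L^1_tL^2$ on bounded intervals, and so $B_\de\to B_0$ in $Y$. The estimates thus pass to $\de=0$, and to unbounded intervals by monotone convergence. Density and the uniform bounds complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We solve \eqref{int} for every $\de\ge0$. Let $\ve>0$ be a small absolute constant.

\smallskip
\noindent\emph{$L^2$ data.} Take $W=Z$ and an interval of length $T$ with $T^{1/6}\|\hat u_0\|_2\le\ve$. Writing $f=\hat u_0+\varpi_\de^{-1}g$, we have to solve
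\begin{equation}\label{fix1}
g=B_\de(\hat u_0,g;\hat u_0,g).
\end{equation}
By \eqref{bil2}, the right side is a contraction of the ball $\|g\|_Y\le\ve$, with constant $\frac12$. The fixed point depends analytically on $u_0$, and the iteration preserves real solutions. Since $\varpi_\de\ge T^{1/6}$, we have $u\in C_tL^2$.

By (Y4), any $L^2$ solution lies in the corresponding ball on a short enough interval, which gives uniqueness. Finally $\|v_0\|_{L^2}^2=\de^{-1}\|u_0\|_{L^2}^2$, so the lifespan is $\gtrsim|E|^{3/2}\|v_0\|_{L^2}^{-6}$.

\smallskip
\noindent\emph{Critical data.} Take $W=X$ and $g=\rho^{-1/2}f$, and abbreviate $B_\de(g,g')=B_\de(0,g;0,g')$. Let $\D=C_c^\infty(\{\xi\ne0\})$, which is dense in $L^2$. For $\phi\in\D$ and an interval $J$ with left endpoint $t_0$, let $\alpha_\de(\phi,J)$ be the norm of $B_\de(\phi,\cdot)$ on $Y(J)$. By \eqref{bil2},
\begin{equation}\label{short}
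\alpha_\de(\phi,J)\ls|J|^{1/6}\|\rho^{1/2}\phi\|_2 .
\end{equation}
Suppose that
\begin{equation}\label{adm}
\|g(t_0)-\phi\|_2\le\ve,\qquad\alpha_\de(\phi,J)\le\ve/(1+\|\phi\|_2).
\end{equation}
For $h=g-\phi$ the equation is
\begin{equation}\label{fix2}
h=g(t_0)-\phi+B_\de(\phi,\phi)+2B_\de(\phi,h)+B_\de(h,h).
\end{equation}
Its right side is a contraction of the ball $\|h\|_{Y(J)}\le4\ve$, with constant $\frac12$. By \eqref{short} this gives a local solution for every datum, and (Y4) gives uniqueness.

If $\|g(0)\|_2\le\ve$, take $\phi=0$ and $J=[0,\infty)$. The solution is then global, and by (Y4) its profile has a limit at infinity. In the original variables, this condition on the datum reads $\|v_0\|_{\dot H^{-1/2}}\le c|E|^{1/4}$.
\end{proof}

\begin{rem}\label{ident}
For $\de=0$ we recover the known KPII solutions. A solution in $C_tH^3$ is an $L^2$ solution in our sense, by the last estimate in (Y1). So our flow agrees with that of \cite{B} on $H^3$, and by continuity on $L^2$. In particular it is global and conserves the $L^2$ norm. The $\dot H^{-1/2,0}$ solutions of \cite{HHK} are critical solutions in our sense, because a $U^2$ atom has $Y$ norm $\ls1$.
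\end{rem}

\section{The high-energy limit for negative energies}

We use the following elementary fact twice. Let $\Phi_\de$ be contractions of one ball, with constant $\frac12$ and fixed points $g_\de$. Then
\begin{equation}\label{stab}
\|g_\de-g_0\|\le2\|\Phi_\de(g_0)-\Phi_0(g_0)\|.
\end{equation}

\subsection{Bounded times}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Allow data $u_{0,\de}\to u_0$ in $L^2$, and work on an interval of length $\ve^6(1+\|\hat u_0\|_2)^{-6}$. By Lemma \ref{conv} and \eqref{stab}, the fixed points of \eqref{fix1} converge in $Y$. The weights $\varpi_\de^{-1}$ converge pointwise and boundedly, so the profiles converge in $C_tL^2$. Also $U_\de(t)\to U_0(t)$ strongly, uniformly for bounded $t$. Hence $u_\de\to u$ in $C_tL^2$ on this interval. Since $\|u(t)\|_{L^2}$ is constant, we can repeat the argument with steps of the same length until $[-T,T]$ is covered.
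\end{proof}

\subsection{Large times}
The next lemma replaces \eqref{short} near $t=\infty$.

\begin{lem}\label{tail}
For $\phi\in\D$ and $\ve'>0$ there are $T_0,\de_0>0$ such that $\alpha_\de(\phi,[T,\infty))\le\ve'$ for all $T\ge T_0$ and $0\le\de\le\de_0$.
\end{lem}

\begin{proof}
By Lemma \ref{conv} it is enough to consider $\de>0$. Constants may depend on $\phi$. On the support of $\phi$ we have $\rho\sim1$ and $|\sin\te|\ls\de$. As in Proposition \ref{bil}, we must estimate $\Lambda_\de(\phi',g,h)$, where $\phi'$ is $\phi\cos\te$ or $\phi\sin\te$, and where $g,h$ lie in the unit ball of $Y$ and vanish for $t<T$. By \eqref{sub}, Proposition \ref{tri} applies to $\Lambda_\de$, with $N_*$ replaced by $2\de N_*$ in (c).

Let $L$ be large. By (b), the part of $g$ in $\rho>L$ contributes $O(L^{-5/12})$. So we may assume that all frequencies satisfy $\rho\le2L$. By (c), the parts of $g$ and $h$ in $|\sin\te|>L^2\de$ contribute $O((L\de/L^2\de)^{1/2})=O(L^{-1/2})$. Fix $L$ so that these errors are much smaller than $\ve'$.

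In what remains, all $|\sin\te_j|$ are at most $L^2\de$. For small $\de$ this gives $|\cos\Sigma|\ge\frac12$, and therefore $|\Omega|\gtrsim\rho_1\rho_2\rho_3$. Consider dyadic pieces $g_N,h_{N'}$; necessarily $1\ls\max(N,N')\le2L$. With $M=cNN'$,
\[
\Lambda_\de(\phi',g_N,h_{N'})=\Lambda_\de(\phi',Q_{\ge M}g_N,h_{N'})+\Lambda_\de(\phi',Q_{<M}g_N,Q_{\ge M}h_{N'}).
\]
Write $2\cos\Sigma=e^{i\Sigma}+e^{-i\Sigma}$. Each term then becomes a sum of space-time integrals of products of three functions.

The first of these functions is a free wave, whose profile is supported in $\operatorname{supp}\phi$ and is smooth uniformly in $\de$. On that set $\omega_\de\to\omega_0$ in $C^\infty$, and $\omega_0$ has Hessian determinant $-36$. By stationary phase and interpolation, this wave has $L^6$ norm $\ls\langle t\rangle^{-2/3}$, uniformly for small $\de$.

Of the other two functions, the one with lower frequency has Fourier support of measure $\ls L^2\min(N,N')^2$. We put it in $L^3$ by Bernstein's inequality, and the last function in $L^2$. With \eqref{mod} we obtain
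\[
|\Lambda_\de(\phi',g_N,h_{N'})|\ls_L\min(N,N')^{1/3}\Big(\int\langle t\rangle^{-4/3}\big(\|h_{N'}(t)\|_2+\|Q_{<M}g_N(t)\|_2\big)^2dt\Big)^{1/2}.
\]
The inner bracket is $O(1)$ for all $t$, and $O((MT)^{-1})$ for $t\le T/2$. So the integral is bounded, and for fixed $N,N'$ it tends to zero as $T\to\infty$, uniformly in $g,h,\de$. The factors $\min(N,N')^{1/3}$ are summable over the allowed pairs, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
We first extend Lemma \ref{conv} to half-lines:
\begin{equation}\label{half}
B_\de(g,g)\to B_0(g,g)\quad\text{in }Y([t_0,\infty))\quad\text{for every }g\in Y([t_0,\infty)).
\end{equation}
Given $\ve'>0$, (Y4) lets us write $g=\phi+h$ on $[T,\infty)$, with $\phi\in\D$ and $\|h\|_Y\le\ve'$ for all large $T$. The contribution of the times $t\ge T$ to $B_\de(g,g)$ is then
\[
\ls\alpha_\de(\phi,[T,\infty))(\|\phi\|_2+\ve')+\ve'^2 .
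\]
By Lemma \ref{tail}, this is $O(\ve'^2)$ for large $T$ and all small $\de\ge0$. On $[t_0,T]$ Lemma \ref{conv} applies. This proves \eqref{half}.

Let $f_\de$ be the profile of $u_\de$, let $f_0$ be that of $u$, and put $g_\de=\rho_\de^{-1/2}f_\de$ with $\rho_\de=|\xi+i\de\eta|$. By hypothesis, the set $\{g_0(t):t\in I\}$ is relatively compact in $L^2$. Choose a finite $\ve/2$-net $\phi_1,\dots,\phi_k\in\D$ for it. By \eqref{short} and Lemma \ref{tail}, $I$ can be divided into finitely many intervals, on each of which the second condition in \eqref{adm} holds for all $\phi_j$ and all small $\de\ge0$.

Dominated convergence gives $g_\de(0)\to g_0(0)$ in $L^2$. Suppose that $g_\de(t_0)\to g_0(t_0)$ at the left endpoint of one of the intervals $J$. Then \eqref{adm} holds for some $\phi_j$ and all small $\de\ge0$. So $g_\de$ exists on $J$ and is given by \eqref{fix2}; for $\de=0$ this uses uniqueness. By \eqref{stab}, together with Lemma \ref{conv} or \eqref{half}, $g_\de\to g_0$ in $Y(J)$. By induction, $g_\de\to g_0$ in $Y(I)$. Therefore
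\[
\rho_\de^{-1/2}(f_\de-f_0)=g_\de-(\rho_0/\rho_\de)^{1/2}g_0\to0\quad\text{in }Y(I),
\]
which contains \eqref{unif}. If $I=[0,\infty)$, then $g_\de(\infty)$ exists by (Y4), and we may let $t\to\infty$ in \eqref{unif}.
\end{proof}

\begin{rem}\label{large}
Let $\phi\in\D$ be arbitrary. By Lemma \ref{tail} and \eqref{fix2}, for large $T$ every value $g(T)$ within distance $\ve$ of $\phi$ launches a KPII solution that scatters. After a translation in time, this gives an open set of data of arbitrarily large norm to which the case $I=[0,\infty)$ applies.
\end{rem}

\section{The high-energy limit for positive energies}

\begin{proof}[Proof of Theorem \ref{T3}]
The argument does not depend on the sign of $E$. Let $0\le\de\le1$, and write the equation for the profile as $\partial_tf=\mathcal Q_\de(t;f,f)$, with $\mathcal Q_\de$ symmetric and bilinear. For fixed $\de>0$, $H^s$ solutions exist for a time bounded below in terms of the $H^s$ norm \cite{KM,KM2}. It is thus enough to prove a priori bounds.

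\smallskip
\noindent\emph{The cancellation.} For $p_1+p_2+p_3=0$ put $e_j=e^{2i\te_j}$ and
\[
m_3=\tfrac12\re\zeta_3(e_1+e_2)=-m_\de(p_1,p_2).
\]
Define $m_1$ and $m_2$ by permutation. Since $\zeta_2e_3+\zeta_3e_2=-e_2e_3\bar\zeta_1$, we have
\begin{equation}\label{canc}
|m_j|\le|p_j|,\qquad|m_2+m_3|=\tfrac12|\re(\zeta_1e_1+e_2e_3\bar\zeta_1)|\le|p_1| .
\end{equation}

\noindent\emph{Weighted energy.} We use a weight adapted to the datum, as in \cite{KT}. Choose a nondecreasing $G(r)\ge\langle r\rangle^s$ such that $G(r)/\langle r\rangle^s\to\infty$, $rG'\le(s+1)G$ and $G(|p|)\hat u(0)\in L^2$. For a real solution, the derivative of $\|Gf\|_2^2$ is a cubic integral, and its symmetrized symbol is a constant multiple of $e^{it\Omega}\sum_jG_j^2m_j$, where $G_j=G(|p_j|)$. If $|p_1|\le|p_2|\le|p_3|$, then \eqref{canc} gives
\[
\Big|\sum_jG_j^2m_j\Big|\le G_1^2|m_1|+G_2^2|m_2+m_3|+(G_3^2-G_2^2)|m_3|\ls_s|p_1|G_2G_3 .
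\]
By Young's inequality and Gronwall's lemma,
\begin{equation}\label{en}
\|Gf(t)\|_2\le\|Gf(0)\|_2\exp\Big(C_s\int_0^t\big\||p|f\big\|_{L^1}dt'\Big).
\end{equation}
To justify the computation, perform it with $\min(G,L)$ and let $L\to\infty$.

\smallskip
\noindent\emph{Differences.} Let $f_\de$ and $f_0$ be the profiles of $u_\de$ and $u$, and let $d=f_\de-f_0$. Then
\[
\partial_td=\mathcal Q_\de(t;f_\de+f_0,d)+r_\de,\qquad r_\de=(\mathcal Q_\de-\mathcal Q_0)(t;f_0,f_0).
\]
We have $|r_\de|\ls|p|\,(|f_0|*|f_0|)\in L^\infty_tL^2$, and $r_\de\to0$ almost everywhere. Hence $\|r_\de\|_{L^1_tL^2}\to0$. Pair the equation with $d$ and symmetrize in the two copies of $d$. By \eqref{canc},
\begin{equation}\label{diff}
\frac{d}{dt}\|d\|_2^2\ls\big\||p|(f_\de+f_0)\big\|_{L^1}\|d\|_2^2+\|r_\de\|_2\|d\|_2 .
\end{equation}

\noindent\emph{Conclusion.} Since $s>2$, we have $\||p|f\|_{L^1}\ls_s\|\langle p\rangle^sf\|_2$. Consider the maximal subinterval $[0,T_\de)$ of $[0,T]$ on which $u_\de$ exists and $\||p|d\|_{L^1}\le1$. On it, \eqref{en} bounds $\|Gf_\de\|_2$ and $\|Gf_0\|_2$ uniformly in $\de$, and \eqref{diff} gives $\sup_t\|d\|_2\to0$. As $G/\langle p\rangle^s\to\infty$, it follows that $\sup_t\|\langle p\rangle^sd\|_2\to0$.

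So for small $\de$ we have $\||p|d\|_{L^1}\le\frac12$ there, and $u_\de$ is bounded in $H^s$. Hence $u_\de$ extends to $[0,T]$ with the same bounds. The strong convergence of $U_\de(t)$ on $H^s$, uniform for bounded $t$, completes the proof.
\end{proof}

\appendix
\section{Proof of \eqref{NVd} and \eqref{res}}\label{app}

Let $\zeta=\rho e^{i\te}$ be the complex frequency of $v$. The symbols of $\partial_z$ and $\partial_{\bar z}$ are $\frac i2\bar\zeta$ and $\frac i2\zeta$, and $\hat w=-3e^{-2i\te}\hat v$. After symmetrization, \eqref{NV} reads
\[
\partial_t\hat v=-2i\re(\zeta^3)\Big(1-\frac{3E}{\rho^2}\Big)\hat v-3i\int_{\zeta_1+\zeta_2=\zeta}\re\big[\zeta(e^{2i\te_1}+e^{2i\te_2})\big]\hat v(\zeta_1)\hat v(\zeta_2)\,d\zeta_1 .
\]
The real part under the integral equals $2m_\de$. The substitution \eqref{scal} therefore gives \eqref{NVd} with
\begin{equation}\label{om}
\omega_\de=\re(\zeta^3)(1-3E/\rho^2)+3E\xi .
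\end{equation}
This is the stated formula, because $\re(\zeta^3)/\rho^2=\xi-4\de^2\xi\eta^2/\rho^2$ and $4E\de^2=\pm1$.

Now let $\zeta_1+\zeta_2+\zeta_3=0$. Then $\sum\zeta_j^3=3\zeta_1\zeta_2\zeta_3$. If the triangle is nondegenerate, we can write $\zeta_1=R(a_2-a_3)$, and cyclically, with $|a_j|=1$. Then $\zeta_1/\bar\zeta_1=-a_2a_3$, and
\[
\sum_j\frac{\zeta_j^3}{\rho_j^2}=-R\sum_{\rm cyc}a_2a_3(a_2-a_3)=R(a_1-a_2)(a_2-a_3)(a_3-a_1)=\frac{\zeta_1\zeta_2\zeta_3}{R^2}.
\]
By continuity, this holds with $1/R=0$ for collinear nonzero $\zeta_j$. Summing \eqref{om} over the three frequencies gives \eqref{res}.

\end{document}
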